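\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\power}{\mathscr{P}}
\newcommand{\forces}{\Vdash}
\newcommand{\analytic}{{\mathbf{\Sigma}_1^1}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\natmodel}{\mathsf{ZF + AD^+ + V = L(\power(\reals))}}
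\newcommand{\basetheory}{\mathsf{ZF + AD + DC_\reals}}

\begin{document}

\title{Ordinal Definable Classes of Suslin and Co-Suslin Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\natmodel$. Suppose an equivalence relation $E$ on $\reals$ and its complement are projections of trees in $\HOD$. Then some ordinal definable $E$-class lacks ordinal definable elements exactly when $E$ is unpinned in $\HOD$, and exactly when $\reals/E$ colors a certain fixed tree of height $\omega_1$. The first equivalence extends a theorem of Chan on $\analytic$ equivalence relations. Pinnedness is unchanged when parameters are added to $\HOD$, which answers a question of Chan. If $\mathsf{AD}_\reals$ fails, then pinnedness is equivalent to $E$-class section uniformization.

The range of the theorem is sharp. In $L(\reals)$, it applies to every $\Delta^2_1$ equivalence relation and fails for some $\Sigma^2_1$ and some $\Pi^2_1$ equivalence relation. Without $\mathsf{V = L(\power(\reals))}$, it can fail for $E_0$.
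\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with when a definable equivalence class has a definable representative under the axiom of determinacy.

An equivalence relation is pinned if every equivalence class which can be described by a forcing name, independently of the generic filter, already has a representative in the ground model (see \cite{Kanovei} and \cite{LZ}). The basic unpinned example is $=^+$, the relation on ${}^\omega\reals$ of enumerating the same set. Under $\mathsf{AD}$, the enumerations of $\reals \cap \HOD$ form an $\OD$ $=^+$-class, and none of them is $\OD$. Zapletal asked whether, for Borel equivalence relations, unpinnedness is the only source of such classes. Chan \cite{Chan} showed that it is, even for $\analytic$ relations: under $\natmodel$, if $E$ is $\analytic$ with a code in $\HOD$, then some $\OD$ $E$-class has no $\OD$ element if and only if $E$ is unpinned in $\HOD$.

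Chan used this to uniformize $\OD_T$ relations whose sections are $E$-classes, assuming that $E$ is pinned in $\HOD_{T,x}$ for every real $x$. He asked whether it is enough that $E$ be pinned in $\HOD_T$ (\cite{Chan} Section 3). For Borel relations this follows from the absoluteness of pinnedness, proved by Zapletal (\cite{Zapletal}; see also \cite{LZ} Chapter 2). However, Zapletal also showed that forcing over $L$ can turn a pinned $\analytic$ relation into an unpinned one.

The main result here extends the characterization to all Suslin and co-Suslin equivalence relations and shows that the parameter is irrelevant. Call a set of ordinals $T$ \emph{suitable} for $E$ if $\HOD_T$ contains trees projecting to $E$ and to its complement. Pinnedness in $\HOD_T$ will refer to forcings which are countable in $V$ (Definition \ref{pin}). This makes sense for every $E$ and has the usual meaning when $E$ is $\analytic$. Let $\CT$ be the tree of all sequences $s$ of countable length such that each $s(\xi)$ is a surjection of $\omega$ onto $\xi + 1$.

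\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Assume $\natmodel$. Let $E$ be a Suslin and co-Suslin equivalence relation on $\reals$, and let $T$ be suitable for $E$. The following are equivalent.
\begin{enumerate}
\item Some $\OD_T$ $E$-class has no $\OD_T$ element.
\item $E$ is unpinned in $\HOD_T$.
\item There is a $\Phi : \CT \to \reals/E$ with $\Phi(s) \neq \Phi(t)$ whenever $s \subsetneq t$.
\item Some function from $\power(\omega_1)$ to $\reals/E$ has no lift to a function into $\reals$.
\end{enumerate}}
\medskip

The theorem covers all projective equivalence relations and, under $\mathsf{AD}_\reals$, all equivalence relations on $\reals$. Condition (3) mentions neither $T$ nor forcing, and depends only on the cardinality of $\reals/E$. The independence from $T$ gives a positive answer to Chan's question, and also a converse to his uniformization theorem:

\medskip
\noindent\textbf{Theorem \ref{uniformization}.} \textit{Assume $\natmodel$, and let $T$ be suitable for $E$. If $E$ is pinned in $\HOD_T$, then every relation whose sections are $E$-classes has a uniformization, which can be taken $\OD_T$ if the relation is $\OD_T$. If $E$ is unpinned in $\HOD_T$ and $\mathsf{AD}_\reals$ fails, then some such relation has no uniformization.}
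\medskip

The proof isolates a countable object, called an iterable witness, whose existence is a projective statement about $E$. To obtain one from an $\OD_T$ class, the class is first represented by a name over a model $\HOD_X^{L[X,z]}$, as in \cite{Chan}. Instead of forming an ultraproduct of these models, the argument uses Woodin's theorem that they have Woodin cardinals. The periodicity theorems then place a witness in $\HOD_S$ for every suitable $S$. There it is stretched to a nontrivial pinned name by iterating generic ultrapowers $\omega_1$ times. This last idea comes from Zapletal's proof of absoluteness for Borel relations, and the iteration theory is that of Woodin's $\bbP_{\max}$.

One would like the characterization to hold for all $\OD$ equivalence relations, and under $\mathsf{AD}^+$ alone. Section \ref{optimality} refutes both statements.

\medskip
\noindent\textbf{Theorem \ref{threshold}.} \textit{Assume $\mathsf{ZF + AD + V = L(\reals)}$. A $\Delta^2_1$ equivalence relation has an $\OD$ class with no $\OD$ element if and only if it is unpinned in $\HOD$. This fails for some $\Sigma^2_1$ equivalence relation and for some $\Pi^2_1$ equivalence relation.}

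\medskip
\noindent\textbf{Theorem \ref{symmetric}.} \textit{Assume $\mathsf{ZF + AD + V = L(\reals)}$. There is a symmetric extension satisfying $\mathsf{ZF + AD^+}$ in which some $\OD$ $E_0$-class has no $\OD$ element.}
\medskip

Whether $\mathsf{AD}^+$ can be weakened to $\mathsf{AD}$ in the presence of $\mathsf{V = L(\power(\reals))}$ is not settled here. The independence of pinnedness from $T$, however, is proved in $\basetheory$ (Theorem \ref{independence}).

\section{Pinned Names and Suslin Representations}

The background theory is $\basetheory$. $\reals$ is ${}^\omega\omega$, and $\omega_1$ and the word ``countable'' refer to $V$ unless they are relativized. An inner model is a transitive model of $\mathsf{ZFC}$ containing all ordinals. $\mathsf{ZFC}^-$ is $\mathsf{ZFC}$, formulated with collection, without the power set axiom. $\HC$ is the set of hereditarily countable sets.

The club filter on $\omega_1$ is a normal measure. Hence $\omega_1$ is measurable in each $\HOD_T$ and Mahlo in each inner model $M$, and $V_\alpha^M$ is countable for $\alpha < \omega_1$. The cone filter on the Turing degrees is a countably complete ultrafilter. Hence every function from the degrees to $\reals$ is constant on a cone.

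\begin{definition}
An \emph{$\infty$-Borel code} for $A \subseteq \reals$ is a pair $(S,\varphi)$, with $S$ a set of ordinals, such that $A = \{x : L[S,x] \models \varphi(S,x)\}$. $\mathsf{AD}^+$ is the conjunction of $\mathsf{DC}_\reals$, the existence of $\infty$-Borel codes for all sets of reals, and the determinacy of the continuous preimages in ${}^\omega\lambda$ of sets of reals, for all $\lambda < \Theta$.
\end{definition}

\begin{fact}\label{natural}
(Woodin; \cite{CK} Theorem 3.4 and Corollary 3.2) Assume $\natmodel$.

(a) If $T$ is a set of ordinals, then every $\OD_T$ set of reals has an $\infty$-Borel code in $\HOD_T$.

(b) If $\mathsf{AD}_\reals$ fails, then $V = L(J,\reals)$ for some set of ordinals $J$.
\end{fact}

Under this hypothesis every set is $\OD$ from a set of reals, and so from a set of ordinals.

\begin{definition}
Let $E$ be an equivalence relation on $\reals$. A \emph{representation} of $E$ is a pair $(U_0,U_1)$ of trees on $\omega \times \omega \times \lambda$, for some ordinal $\lambda$, with $p[U_0] = E$ and $p[U_1] = \reals^2 \setminus E$. $E$ is \emph{Suslin and co-Suslin} if it has a representation. A set of ordinals $T$ is \emph{suitable} for $E$ if $\HOD_T$ contains a representation of $E$.
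\end{definition}

If $T$ is suitable, then so is any set of ordinals from which $T$ is definable. A tuple of reals and sets of ordinals will be treated as a single set of ordinals. If $E$ is projective in a real of $\HOD_T$, then $T$ is suitable (\cite{Moschovakis} 6C). In $L(\reals)$, $\Sigma^2_1$ has the scale property \cite{MS}, so $\emptyset$ is suitable for every $\Delta^2_1$ equivalence relation. Woodin extended this to all models of $\natmodel$ (see \cite{ST}), and showed that every set of reals is Suslin under $\mathsf{AD^+ + AD_\reals}$.

\begin{definition}\label{pin}
Let $E$ be any equivalence relation on $\reals$, and let $M$ be a transitive model of $\mathsf{ZFC}^-$. A forcing $\bbP \in M$ is \emph{small} for $M$ if only countably many subsets of $\bbP \times \bbP$ belong to $M$. Generic filters for small forcings are always taken from $V$.

Let $\tau \in M$ be a $\bbP$-name for a real. $(\bbP,\tau)$ is an \emph{$E$-pin over $M$} if $\bbP$ is small for $M$ and $\tau[G] \ E \ \tau[H]$ whenever $G \times H$ is generic over $M$. Given two generic filters, one can find a third which is mutually generic with each. So all the reals $\tau[G]$ lie in a single $E$-class, denoted $[\tau]_M$.

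The pin is \emph{trivial} if $[\tau]_M \cap M \neq \emptyset$. $E$ is \emph{pinned in $M$} if all $E$-pins over $M$ are trivial, and \emph{unpinned in $M$} otherwise.
\end{definition}

Write $\tau_{\mathrm{left}}$ and $\tau_{\mathrm{right}}$ for the two copies of $\tau$ as $\bbP \times \bbP$-names.

\begin{fact}\label{pin basics}
Let $M$ be a transitive model of $\mathsf{ZFC}^-$, let $\bbP$ be small for $M$, and let $\tau \in M$ be a $\bbP$-name for a real.

(a) If $(\bbP,\tau)$ is an $E$-pin over some $Q \subseteq M$, then it is an $E$-pin over $M$, and $[\tau]_M = [\tau]_Q$.

(b) Suppose $U_0,U_1 \in M$ are trees with $p[U_0] \subseteq E$ and $p[U_1] \cap E = \emptyset$. If $M$ satisfies
\begin{equation*}\tag{$*$}
\forces_{\bbP \times \bbP} (\tau_{\mathrm{left}},\tau_{\mathrm{right}}) \in p[\check U_0] \quad\text{and}\quad (\forall r \in \reals)\ \forces_\bbP (\tau,\check r) \in p[\check U_1],
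\end{equation*}
then $(\bbP,\tau)$ is a nontrivial $E$-pin over $M$.

(c) Suppose $(U_0,U_1) \in M$ is a representation of $E$ and $(\bbP,\tau)$ is an $E$-pin over $M$. A real $r \in M$ belongs to $[\tau]_M$ if and only if $M \models\ \forces_\bbP (\tau,\check r) \in p[\check U_0]$. If the pin is nontrivial, then $(*)$ holds in $M$.
\end{fact}

\begin{proof}
A filter generic over $M$ is generic over $Q$, which gives (a). The rest holds because $V$ contains generic filters through every condition and wellfoundedness is absolute.
\end{proof}

\begin{fact}\label{analytic case}
Let $E$ be $\analytic$ with a code in the inner model $M$. Then $E$ is pinned in $M$ if and only if $M$ satisfies that $E$ is pinned in the usual sense, in which all forcings are allowed.
\end{fact}

\begin{proof}
By Mostowski absoluteness, a nontrivial pin over $M$ is a nontrivial pinned name in the usual sense. The converse is the hull argument of \cite{Chan}. In $M$, given a nontrivial pinned name on any forcing, take an elementary substructure of a large $H(\theta)$ which has size $2^{\aleph_0}$ and contains the forcing, the name, and all reals. Its transitive collapse $Q$ is countable. By Mostowski absoluteness, the collapsed name is a pin over $Q$ whose class misses $\reals^Q = \reals^M$. Now apply Fact \ref{pin basics}(a).
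\end{proof}

\begin{fact}\label{basis}
Let $T$ be suitable for $E$. Every nonempty set of reals which is definable without parameters in $(\HC,\in,E)$ has an $\OD_T$ element.
\end{fact}

\begin{proof}
Let $\Lambda$ consist of the subsets of the spaces $\reals^n$ which are projections of trees in $\HOD_T$. $\Lambda$ contains $E$, its complement, and the arithmetical sets. It is closed under finite unions and intersections, recursive substitutions, and $\exists^\reals$.

The leftmost branches of a tree give a scale on its projection, and a scale gives a tree. So $\Lambda$ consists exactly of the sets with $\OD_T$ scales. The second periodicity theorem (\cite{Moschovakis} 6C.3) defines a scale on $\forall^\reals B$ explicitly from a scale on $B$. Hence $\Lambda$ is closed under $\forall^\reals$.

Coding elements of $\HC$ by reals now shows that the given set belongs to $\Lambda$. A tree in $\HOD_T$ which has a branch has one in $\HOD_T$.
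\end{proof}

\begin{definition}
An \emph{iteration} of length $\alpha$ of a transitive model $N$ of $\mathsf{ZFC}$ consists of models $N_\xi$, commuting embeddings $j_{\xi,\eta} : N_\xi \to N_\eta$ for $\xi \leq \eta \leq \alpha$, and filters $G_\xi$ for $\xi < \alpha$, as follows. $N_0 = N$. $G_\xi$ is generic over $N_\xi$ for $(\power(\omega_1)/\mathrm{NS})^{N_\xi}$, where $\mathrm{NS}$ is the nonstationary ideal. $j_{\xi,\xi+1}$ is the generic ultrapower embedding given by $G_\xi$. Direct limits are taken at limit stages. Wellfounded models are identified with their transitive collapses. $N$ is \emph{iterable} if all models in its iterations of countable length are wellfounded.
\end{definition}

The following three results of Woodin will be used.

\begin{fact}\label{woodin cardinal}
(\cite{KW} Section 5) Let $X$ be a set of ordinals. For a Turing cone of reals $z$, $\omega_2^{L[X,z]}$ is a Woodin cardinal in $\HOD_X^{L[X,z]}$.
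\end{fact}

This statement may be evaluated in $L(X,\reals)$, where $\mathsf{DC}$ holds.

\begin{fact}\label{precipitous}
(\cite{Woodin} Theorem 2.61, building on \cite{FMS}) $(\mathsf{ZFC})$ If $\delta$ is a Woodin cardinal, then $\Coll(\omega_1,{<}\delta)$ forces that $\mathrm{NS}$ is presaturated, and hence precipitous.
\end{fact}

\begin{fact}\label{iterability}
(See \cite{Larson} Section 1.) Let $K$ be a transitive model of $\mathsf{ZFC}$ in which $\mathrm{NS}$ is precipitous. If the length of an iteration of $K$ is a countable ordinal in $K$, then all of its models are wellfounded.
\end{fact}

\section{Iterable Witnesses and Ordinal Definable Classes}

Throughout this section, $E$ is a Suslin and co-Suslin equivalence relation on $\reals$.

\begin{definition}\label{witness}
An \emph{iterable witness} for $E$ is a tuple $(N,Q,\bbP,\tau)$ with the following properties.

(i) $N$ is a countable, transitive, iterable model of $\mathsf{ZFC}$.

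(ii) $Q \in N$ is a transitive model of $\mathsf{ZFC}^-$, $\reals^N \subseteq Q$, $N \models |Q| = \aleph_1$, and $\bbP,\tau \in Q$.

(iii) For every iteration of $N$ of countable length $\alpha \geq 0$, $(j_{0,\alpha}(\bbP), j_{0,\alpha}(\tau))$ is a nontrivial $E$-pin over $j_{0,\alpha}(Q)$.

Given such an iteration, let $(Q_\xi,\bbP_\xi,\tau_\xi) = j_{0,\xi}(Q,\bbP,\tau)$ and $A_\xi = [\tau_\xi]_{Q_\xi}$.
\end{definition}

All quantifiers in this definition range over hereditarily countable sets. So the set of reals coding iterable witnesses is definable without parameters in $(\HC,\in,E)$.

\begin{lemma}\label{distinct}
In an iteration of an iterable witness, $A_\xi \neq A_\eta$ whenever $\xi < \eta$.
\end{lemma}

\begin{proof}
Let $\nu = \omega_1^{N_\xi}$, the critical point of $j_{\xi,\xi+1}$. In $N_\xi$, $Q_\xi$ is coded by some $b \subseteq \nu$. Since $b = j_{\xi,\xi+1}(b) \cap \nu$, the set $Q_\xi$ belongs to $N_{\xi+1}$ and is countable there. So $N_{\xi+1}$ contains a $\bbP_\xi$-generic filter over $Q_\xi$, and therefore a real $r \in A_\xi$. The embeddings fix reals, so $r \in \reals^{N_\eta} \subseteq Q_\eta$. By (iii), $r \notin A_\eta$.
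\end{proof}

\begin{lemma}\label{existence}
Let $T$ be suitable for $E$. Suppose an $E$-class $A$ has an $\infty$-Borel code in $\HOD_T$ but has no $\OD_T$ element. Then $E$ has an iterable witness.
\end{lemma}

\begin{proof}
Let $(S,\varphi)$ be the code, and let $(U_0,U_1) \in \HOD_T$ be a representation of $E$. Fix a set of ordinals $X \in \HOD_T$ coding $S$, $U_0$, and $U_1$. Let $H_z = \HOD_X^{L[X,z]}$. This model and its canonical wellordering depend only on the Turing degree of $z$.

\smallskip
Claim 1: $A \cap H_z = \emptyset$ for a cone of $z$.

Otherwise $A \cap H_z \neq \emptyset$ on a cone. The $H_z$-least element of $A \cap H_z$ is then constant on a cone. The constant value is an $\OD_T$ element of $A$, which is a contradiction.

\smallskip
By Claim 1 and Fact \ref{woodin cardinal}, fix $z$ computing some $y \in A$ such that $H = H_z$ misses $A$ and $\delta = \omega_2^{L[X,z]}$ is Woodin in $H$. Note that $\delta < \omega_1$.

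By Vop\v{e}nka's theorem in $L[X,z]$ (\cite{Jech} Theorem 15.46), $y$ lies in a generic extension of $H$ by a forcing of size at most $|\power(\reals)|^{L[X,z]} < \omega_1$. Let $\sigma$ be a name for $y$. Some condition forces that $\sigma$ is a real and $L[\check S,\sigma] \models \varphi(\check S,\sigma)$. Let $\bbB$ be the part of the forcing below this condition. Then $\sigma[G] \in A$ for every $\bbB$-generic $G$ over $H$. So $(\bbB,\sigma)$ is an $E$-pin over $H$ with class $A$.

Let $g \in V$ be generic over $H$ for $\Coll(\omega_1,{<}\delta)^H$, and let $K = H[g]$. $K$ has the same reals as $H$ and satisfies $\mathsf{CH}$. By Fact \ref{precipitous}, $\mathrm{NS}$ is precipitous in $K$. By Fact \ref{pin basics}, $(\bbB,\sigma)$ is a nontrivial pin over $K$, and $K$ satisfies $(*)$ for $\bbB,\sigma,U_0,U_1$.

In $K$, take a large regular $\theta$ and an elementary substructure of $H(\theta)$ of size $\aleph_1$ which contains $\bbB,\sigma,U_0,U_1$ and all reals. Let $\pi : Q \to H(\theta)^K$ invert its transitive collapse, and let $\pi(\bbP,\tau,\bar U_0,\bar U_1) = (\bbB,\sigma,U_0,U_1)$. Then $Q$ satisfies $(*)$ for $\bbP,\tau,\bar U_0,\bar U_1$. Choose $\gamma < \omega_1$ inaccessible in $K$, and let $N = V_\gamma^K$. Condition (ii) holds for $(N,Q,\bbP,\tau)$.

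Consider an iteration of $N$ of countable length $\alpha$. $N$ contains every subset of $\power(\omega_1)^K$ in $K$ and every function from $\omega_1^K$ to $N$ in $K$. By induction on $\xi$, the same filters therefore give an iteration of $K$, with models $K_\xi$ and embeddings $k_{\xi,\eta}$, such that $N_\xi = k_{0,\xi}(N)$ and $j_{0,\xi} = k_{0,\xi} \upharpoonright N$. The models $K_\xi$ are wellfounded by Fact \ref{iterability}. This proves (i). Let $k = k_{0,\alpha}$.

\smallskip
Claim 2: $p[k(U_i)] = p[U_i]$ for $i < 2$.

Applying $k$ to the ordinals along a branch shows that $p[U_i] \subseteq p[k(U_i)]$. The tree of attempts to build a point of $p[U_0] \cap p[U_1]$ is wellfounded in $K$. Its image under $k$ is wellfounded in $K_\alpha$, and so in $V$. Thus $p[k(U_0)] \cap p[k(U_1)] = \emptyset$. The claim follows because $p[U_0] \cup p[U_1] = \reals^2$.

\smallskip
The map $k(\pi)$ is elementary on $k(Q) = Q_\alpha$ and sends $k(\bar U_i)$ to $k(U_i)$. Hence $p[k(\bar U_i)] \subseteq p[k(U_i)] = p[U_i]$. By elementarity, $Q_\alpha$ satisfies $(*)$ for $\bbP_\alpha,\tau_\alpha,k(\bar U_0),k(\bar U_1)$. Fact \ref{pin basics}(b) now gives (iii).
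\end{proof}

\begin{lemma}\label{transfer}
Suppose an inner model $M$ contains a representation $(U_0,U_1)$ of $E$ and a real coding an iterable witness $(N,Q,\bbP,\tau)$. Then $E$ is unpinned in $M$.
\end{lemma}

\begin{proof}
Let $\nu = \omega_1^M$. Inside $M$, build an iteration of $N$ of length $\nu$. This is possible because each $N_\xi$ with $\xi < \nu$ is countable in $M$. Since $\nu$ is countable in $V$, Definition \ref{witness} applies to the entire iteration. The forcing $\bbP_\nu$ has size at most $\nu$ in $M$, so it is small for $M$. By Fact \ref{pin basics}(a), $(\bbP_\nu,\tau_\nu)$ is an $E$-pin over $M$ with class $A_\nu$.

Suppose $r \in A_\nu \cap M$. By Fact \ref{pin basics}(c), $M \models\ \forces_{\bbP_\nu} (\tau_\nu,\check r) \in p[\check U_0]$. In $M$, take a countable elementary substructure $Y$ of a large $H(\theta)$ containing $r$, $U_0$, the witness, and the iteration. Let $\alpha = Y \cap \nu$, and let $c : Y \to \bar Y$ be the transitive collapse.

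The map $c$ fixes $r$, the witness, and all $N_\xi$ and $j_{\xi,\eta}$ with $\xi \leq \eta < \alpha$, since these are hereditarily countable in $M$. So $c(N_\nu)$ is the direct limit of those models, namely $N_\alpha$, and $c(j_{0,\nu}) = j_{0,\alpha}$. It follows that $c(Q_\nu,\bbP_\nu,\tau_\nu) = (Q_\alpha,\bbP_\alpha,\tau_\alpha)$.

Let $G$ be $\bbP_\alpha$-generic over $\bar Y$. By elementarity,
$$(\tau_\alpha[G],r) \in p[c(U_0)] \subseteq p[U_0] = E.$$
$G$ is also generic over $Q_\alpha$, so $r \in A_\alpha$. Then $A_\alpha = A_\nu$, contrary to Lemma \ref{distinct}. Hence the pin $(\bbP_\nu,\tau_\nu)$ is nontrivial.
\end{proof}

\begin{theorem}\label{independence}
$(\basetheory)$ Let $T$ be suitable for $E$. The following are equivalent.

(a) $E$ has an iterable witness.

(b) $E$ is unpinned in $\HOD_T$.

(c) Some $E$-class has an $\infty$-Borel code in $\HOD_T$ and no $\OD_T$ element.

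\noindent In particular, whether $E$ is pinned in $\HOD_T$ does not depend on the suitable parameter $T$.
\end{theorem}

\begin{proof}
Assume (a). By Fact \ref{basis}, some real in $\HOD_T$ codes an iterable witness. Lemma \ref{transfer} gives (b).

Assume (b). Let $(\bbP,\tau)$ be a nontrivial pin over $\HOD_T$ with class $A$. Then $A$ has no $\OD_T$ element. One may assume that $\bbP$ is an ordering of a countable ordinal. Let $(U_0,U_1) \in \HOD_T$ be a representation of $E$. Let $S \in \HOD_T$ be a set of ordinals coding $U_0$, $\bbP$, $\tau$, and $\power(\bbP)^{\HOD_T}$. For each real $y$, there are $\bbP$-generic filters over $L[S,y]$ through every condition, and they are generic over $\HOD_T$. Therefore
$$y \in A \Leftrightarrow L[S,y] \models\ \forces_\bbP (\tau,\check y) \in p[\check U_0].$$
This is an $\infty$-Borel code for $A$, so (c) holds.

Finally, (c) implies (a) by Lemma \ref{existence}.
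\end{proof}

\section{Colorings, Uniformization, and Lifting}

For $\alpha < \omega_1$, let $\CT_\alpha$ be the set of sequences $\langle s(\xi) : \xi < \alpha\rangle$ such that each $s(\xi)$ maps $\omega$ onto $\xi + 1$. Thus $\CT = \bigcup_{\alpha < \omega_1} \CT_\alpha$. A set $X$ \emph{colors} $\CT$ if there is a $\Phi : \CT \to X$ with $\Phi(s) \neq \Phi(t)$ whenever $s \subsetneq t$. For instance, $\omega_1$ colors $\CT$ by the length function. The tree $\CT$ is a variant of the set $S_1$ studied by Woodin in \cite{WoodinCardinals}.

A \emph{lift} of a function $\Phi : X \to \reals/E$ is a function $F : X \to \reals$ with $F(a) \in \Phi(a)$ for all $a \in X$.

\begin{lemma}\label{no real coloring}
$\reals$ does not color $\CT$.
\end{lemma}

\begin{proof}
Let $F : \CT \to \reals$. Each $\CT_\alpha$ is a Polish space in the product topology. Its basic open sets $[p]$ are given by the conditions of the L\'evy collapse $\bbC_\alpha$, the finite partial functions $p$ on $\alpha \times \omega$ with $p(\xi,n) \leq \xi$.

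Say that $p \in \bbC_\alpha$ \emph{gives $n$ the value $m$ at $\alpha$} if $F(s)(n) = m$ for comeagerly many $s \in [p]$. All sets have the Baire property, so for each $\alpha$ and $n$ the conditions giving $n$ a value at $\alpha$ are dense. Code this relation between $\alpha,p,n,m$ by a set $Y \subseteq \omega_1$.

Work in $L[Y]$. For each inaccessible $\alpha < \omega_1^V$ and each $n$, choose a maximal antichain of $\bbC_\alpha$ whose members give $n$ a value at $\alpha$. Let $d_\alpha$ be the sequence of these antichains together with the values. Since $\bbC_\alpha$ has the $\alpha$-chain condition, $d_\alpha \in V_\alpha$. Since $\omega_1^V$ is Mahlo, Fodor's lemma gives $\alpha < \beta$ with $d_\alpha = d_\beta$.

Return to $V$. For comeagerly many $s \in \CT_\alpha$ and all $n$, $s$ extends a member of the $n$th antichain and $F(s)(n)$ is the value recorded for that member. The same holds for $\CT_\beta$. Restriction from $\CT_\beta$ to $\CT_\alpha$ is continuous and open. So there is a $t \in \CT_\beta$ such that both $t$ and $t \upharpoonright \alpha$ lie in these comeager sets. Then $F(t) = F(t \upharpoonright \alpha)$.
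\end{proof}

\begin{lemma}\label{coloring}
If $E$ has an iterable witness, then $\reals/E$ colors $\CT$.
\end{lemma}

\begin{proof}
Fix a witness $(N,Q,\bbP,\tau)$ and a surjection $e_0 : \omega \to N$. Given $s \in \CT_\alpha$, define an iteration of $N$ of length $\alpha$, together with surjections $e_\xi : \omega \to N_\xi$ for $\xi < \alpha$, by recursion.

Suppose $e_\xi$ is given. Build $G_\xi$ by meeting the dense sets in the order in which $e_\xi$ lists them, always passing to the extension which is listed first. Every element of $N_{\xi+1}$ is represented by a function in $N_\xi$, so $e_\xi$ induces $e_{\xi+1}$. At a limit $\lambda < \alpha$, the surjection $s(\lambda)$ merges the maps $j_{\xi,\lambda} \circ e_\xi$, for $\xi < \lambda$, into a surjection $e_\lambda$ onto the direct limit.

Let $\Phi(s)$ be the last class $A_\alpha$ of this iteration. If $s \subsetneq t$, then the iteration for $s$ is a proper initial segment of the iteration for $t$. By Lemma \ref{distinct}, $\Phi(s) \neq \Phi(t)$.
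\end{proof}

\begin{theorem}\label{main}
Assume $\natmodel$. Let $E$ be a Suslin and co-Suslin equivalence relation on $\reals$, and let $T$ be suitable for $E$. The following are equivalent.
\begin{enumerate}
\item Some $\OD_T$ $E$-class has no $\OD_T$ element.
\item $E$ is unpinned in $\HOD_T$.
\item $\reals/E$ colors $\CT$.
\item Some function from $\power(\omega_1)$ to $\reals/E$ has no lift.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact \ref{natural}(a), statement (1) is equivalent to statement (c) of Theorem \ref{independence}. So (1) and (2) are each equivalent to the existence of an iterable witness, and this holds for every suitable $T$.

A witness gives (3) by Lemma \ref{coloring}.

Assume (3). Identify $\CT$ with a subset of $\power(\omega_1)$, and extend a coloring to all of $\power(\omega_1)$ by a constant value. A lift of this function would color $\CT$ by reals. So (4) follows from Lemma \ref{no real coloring}.

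Finally, suppose that there is no witness, and let $\Phi : \power(\omega_1) \to \reals/E$. Choose a suitable $S$ such that $\Phi$ is $\OD_S$. For each $a \subseteq \omega_1$, the parameter $(S,a)$ is suitable and the class $\Phi(a)$ is $\OD_{S,a}$. Hence $\Phi(a)$ has an $\OD_{S,a}$ element. Let $F(a)$ be the least one in the canonical wellordering of $\HOD_{S,a}$. Then $F$ is a lift of $\Phi$, so (4) fails.
\end{proof}

\begin{theorem}\label{uniformization}
Assume $\natmodel$, and let $T$ be suitable for $E$.

(a) Suppose $E$ is pinned in $\HOD_T$. Let $R \subseteq \reals \times \reals$ be such that each section $R_x$ is an $E$-class. Then $R$ has a uniformizing function. If $R$ is $\OD_T$, then it has an $\OD_T$ uniformizing function.

(b) Suppose $E$ is unpinned in $\HOD_T$ and $\mathsf{AD}_\reals$ fails. Then some relation whose sections are $E$-classes has no uniformizing function.
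\end{theorem}

\begin{proof}
(a) Choose a suitable $S$ such that $R$ is $\OD_S$, taking $S = T$ if possible. By Theorem \ref{independence}, $E$ is pinned in $\HOD_{S,x}$ for every real $x$. By Theorem \ref{main}, $R_x$ meets $\HOD_{S,x}$. Send $x$ to the $\HOD_{S,x}$-least element of $R_x$.

(b) By Fact \ref{natural}(b), $V = L(J,\reals)$ for some set of ordinals $J$, which may be enlarged to be suitable. By Theorems \ref{independence} and \ref{main}, for each real $x$ there is an $\OD_{J,x}$ $E$-class with no $\OD_{J,x}$ element. Let $R_x$ be the least one in the canonical wellordering of $\OD_{J,x}$. Any function $F : \reals \to \reals$ is $\OD_{J,x}$ for some real $x$. For this $x$, $F(x) \notin R_x$.
\end{proof}

By Fact \ref{analytic case}, part (a) answers the question from \cite{Chan} stated in the introduction. The hypothesis on $\mathsf{AD}_\reals$ in (b) is necessary, since $\mathsf{AD}_\reals$ uniformizes all relations on $\reals$.

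\section{Optimality of the Hypotheses}\label{optimality}

\begin{theorem}\label{threshold}
Assume $\mathsf{ZF + AD + V = L(\reals)}$.

(a) A $\Delta^2_1$ equivalence relation has an $\OD$ class with no $\OD$ element if and only if it is unpinned in $\HOD$.

(b) There are a $\Pi^2_1$ equivalence relation $F_\Pi$ and a $\Sigma^2_1$ equivalence relation $F_\Sigma$, each of which is pinned in $\HOD$ and has an $\OD$ class with no $\OD$ element.
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{main} with $T = \emptyset$.

For (b), recall that the $\Sigma^2_1$ sets of $L(\reals)$ are those which are $\Sigma_1$-definable from the parameter $\reals$ (see \cite{Steel}). This pointclass is closed under real quantifiers. Being $\OD$ is such a $\Sigma_1$ property, because it is equivalent to being ordinal definable in some $L_\alpha(\reals)$.

By a theorem of Solovay, for each $X \subseteq \omega_1$ the set of codes for ordinals in $X$ is $\mathbf{\Pi}^1_1$ (see \cite{Kechris}). Let $P \subseteq \reals^2$ be a $\Pi^1_1$ set which is universal for $\mathbf{\Pi}^1_1$. Let $X_x$ be the set of $\alpha < \omega_1$ such that $P(x,w)$ holds for every code $w$ for $\alpha$. Every subset of $\omega_1$ has the form $X_x$. Moreover, $X_x \in L[x]$, since by $\Pi^1_1$-absoluteness the statement $\alpha \in X_x$ can be evaluated by forcing with $\Coll(\omega,\alpha)$ over $L[x]$.

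Let $\mathcal{B}$ be the set of bounded subsets of $\omega_1$ which belong to $\HOD$. Define
$$C = \{x : \mathcal{B} \subseteq L[x]\} \quad\text{and}\quad B = \{x : \mathcal{B} \not\subseteq L[X_x]\}.$$
By condensation, for bounded $a \subseteq \omega_1$, the statements $a \in L[x]$ and $a \in L[X_x]$ are projective in the codes. So $C$ is $\Pi^2_1$ and $B$ is $\Sigma^2_1$. Also $\reals \setminus B \subseteq C$.

Since $\omega_1$ is inaccessible in $\HOD$, some $X \subseteq \omega_1$ in $\HOD$ codes all the members of $\mathcal{B}$. The set $A = \{x : X_x = X\}$ is nonempty, $\OD$, and disjoint from $B$. In particular $A \subseteq C$.

\smallskip
Claim: If $G$ is generic over $\HOD$ for a small forcing, then $C \cap \HOD[G] = \emptyset$.

Let $\kappa = \omega_1$. One may assume that the forcing belongs to $V_\kappa^{\HOD}$. Suppose $x \in C \cap \HOD[G]$. Then $V_\kappa^{\HOD} \subseteq L[x]$, so $V_\kappa^{\HOD[G]} \subseteq L[x,G]$. Let $w \in \HOD[G]$ be a bounded subset of $\kappa$ coding $x$ and $G$. By the L\'evy--Solovay theorem, $\kappa$ is measurable in $\HOD[G]$. Hence $w^\sharp \in V_\kappa^{\HOD[G]} \subseteq L[w]$, which is impossible. This proves the claim.

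\smallskip
In particular, $C$ has no $\OD$ element and $B$ contains every $\OD$ real.

Let $x \ F_\Pi \ y$ if and only if $x = y$ or $x,y \in C$. Then $C$ is an $\OD$ class with no $\OD$ element. By the claim, the class of an $F_\Pi$-pin over $\HOD$ contains a real outside $C$. So this class is an $\OD$ singleton, and the pin is trivial.

Let $x \ F_\Sigma \ y$ if and only if $X_x = X_y$ or $x,y \in B$. This is an equivalence relation because membership of $x$ in $B$ depends only on $X_x$. The set $A$ is an $\OD$ class with no $\OD$ element. By the claim, the class of an $F_\Sigma$-pin over $\HOD$ meets $B$, and so equals $B$. Hence the pin is trivial.
\end{proof}

The failure is not caused by the restriction to small forcings in Definition \ref{pin}. The equivalence of (1) and (3) in Theorem \ref{main}, which does not involve forcing, breaks down at the same level.

\begin{example}
Work in $L(\reals) \models \mathsf{AD}$ and let $T = \emptyset$. The quotient $\reals/F_\Pi$ injects into $\reals$. So by Lemma \ref{no real coloring}, $F_\Pi$ satisfies (1) but not (3).

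On $\reals \times {}^\omega\reals$, relate $(x,y)$ to $(x',y')$ if $x = x'$ and either $x \in \HOD$ or $y =^+ y'$. This is a $\Sigma^2_1$ equivalence relation. Each of its $\OD$ classes has the form $\{x\} \times {}^\omega\reals$ with $x \in \HOD$, so (1) fails. Over any $x \notin \HOD$ it is a copy of $=^+$, so (3) holds.
\end{example}

The next theorem shows that $\mathsf{V = L(\power(\reals))}$ is needed, both in Theorem \ref{main} and in the theorem of \cite{Chan}. Here $E_0$ is eventual equality on ${}^\omega 2$, which is pinned in every model of $\mathsf{ZFC}$ (see \cite{Kanovei}). Claim 1 below is a form of Woodin's observation that adding a Cohen subset of a large regular cardinal, in the sense of $\HOD$, adds no sets of reals to $L(\reals)$ (see \cite{IT}).

\begin{theorem}\label{symmetric}
Assume $\mathsf{ZF + AD + V = L(\reals)}$. There is a symmetric extension $V^*$ of $V$ which has the same sets of reals, satisfies $\mathsf{ZF + AD^+}$, and has an $\OD$ $E_0$-class with no $\OD$ element.
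\end{theorem}

\begin{proof}
Fix an $E_0$-class $A$ which has no element that is $\OD$ from the single parameter $A$. Such a class exists, since otherwise taking least elements would give a transversal of $E_0$, and no transversal has the Baire property. The model $K = \HOD_y$ is the same for all $y \in A$, so it is definable from $A$.

Let $\kappa_{-1} = \omega$, and let $\kappa_n$ be the least regular cardinal which does not inject into $V_{\kappa_{n-1}+\omega}$. There are arbitrarily large regular cardinals, because collapsing $\reals$ forces $\mathsf{AC}$.

\smallskip
Claim 1: Suppose $\bbQ \in K$ is ${<}\kappa_n$-closed in $K$, $y \in A$, and $Z \in V_{\kappa_{n-1}+\omega}$ is $\OD_y$. Then in $V$, every $Z$-indexed family of dense open subsets of $\bbQ$ has dense intersection.

The family is $\OD$ from a real. Letting this real vary, one obtains an $\OD_y$ family $\langle D_i : i \in \reals \times Z\rangle$ of dense open sets which includes the given ones. Let $Y_q = \{i : q \in D_i\}$. These sets grow as $q$ is strengthened, and the relation $Y_q \neq Y_{q'}$ belongs to $K$. Suppose no extension $q$ of some $q_0$ has $Y_q = \reals \times Z$. Then every $q \leq q_0$ has an extension $q'$ with $Y_q \subsetneq Y_{q'}$. By closure, $K$ contains a descending sequence of length $\kappa_n$ along which the sets $Y_q$ strictly increase. This injects $\kappa_n$ into $\power(\reals \times Z)$, contrary to the choice of $\kappa_n$.

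\smallskip
Fix a recursive enumeration $\langle s_n : n \in \omega\rangle$ of ${}^{<\omega}2$. For $y \in A$, let $\bbQ_y$ be the full support product of the Cohen forcings $\Add(\kappa_n,1)$ for those $n$ with $s_n \subset y$, computed in $K$. Let $\bbP$ be the finite support product of $\langle \bbQ_y : y \in A\rangle$. Take the group of automorphisms which, in each $\bbQ_y$, flip the bits in some set belonging to $K$. Take the normal filter generated by the subgroups which act trivially on $\bbQ_e = \prod_{y \in e}\bbQ_y$, for finite $e \subseteq A$. This symmetric system is definable from $A$. Let $G$ be $\bbP$-generic over $V$, and let $V^*$ be the resulting symmetric extension.

Any two conditions can be made compatible by a flip. This has two standard consequences. First, every real of $V$ which is $\OD$ in $V^*$ is $\OD$ from $A$ in $V$. Second, every subset of $V$ which lies in $V^*$ belongs to $V[G_e]$ for some finite $e$, where $G_e$ is the part of $G$ in $\bbQ_e$.

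By Claim 1 with $n = 0$ and $Z = \reals$, $V^*$ has no new reals or sets of reals. So it has the same $\Theta$ and no new subsets of any $\lambda < \Theta$. Hence $L(\reals)^{V^*} = V$, and $V^*$ inherits $\mathsf{AD}^+$ from $V$. By the first consequence, $A$ has no $\OD$ element in $V^*$. It remains to define $A$ in $V^*$.

Call $c \subseteq \kappa_n$ \emph{fresh} if $c \notin V$ but $c \cap \beta \in V$ for all $\beta < \kappa_n$.

\smallskip
Claim 2: If $s_n$ is not an initial segment of any member of $e$, then $V[G_e]$ has no fresh subset of $\kappa_n$.

Write $\bbQ_e = \bbQ^- \times \bbQ^+$, separating the factors with index below $n$ from those with index above $n$. Then $\bbQ^- \in K \cap V_{\kappa_{n-1}+\omega}$, so it is wellorderable and has size less than $\kappa_n$. The forcing $\bbQ^+$ is ${<}\kappa_{n+1}$-closed in $K$.

Let $\dot c$ name a subset of $\kappa_n$. For $(p,\beta) \in \bbQ^- \times \kappa_n$, the set of $q \in \bbQ^+$ such that $(p',q)$ decides $\beta \in \dot c$ for some $p' \leq p$ is dense open. By Claim 1, some $q$ in the generic filter lies in all these sets. So the value of $\dot c$ belongs to the extension by $\bbQ^-$. If all its proper initial segments are in $V$, then by the regularity of $\kappa_n$, a single condition in the $\bbQ^-$-generic filter decides unboundedly many of them. Thus the value belongs to $V$.

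\smallskip
Now in $V^*$, for $y \in {}^\omega 2$,
$$y \in A \Leftrightarrow \text{there is a sequence } \langle c_n : s_n \subset y\rangle \text{ in which each } c_n \text{ is a fresh subset of } \kappa_n.$$
If $y \in A$, then $G_{\{y\}}$ provides the sequence. Conversely, such a sequence is coded by a set of ordinals, so it lies in some $V[G_e]$. By Claim 2, every initial segment of $y$ is an initial segment of a member of $e$. Since $e$ is finite, $y \in e$. Both $V = L(\reals)^{V^*}$ and $\langle \kappa_n : n \in \omega\rangle$ are definable in $V^*$, so this defines $A$ without parameters.
\end{proof}

In particular, $\mathsf{AD}^+$ alone does not prove that countable $\OD$ sets of reals consist of $\OD$ reals. Two natural questions are left open by these results.

\begin{question}
Does $\mathsf{ZF + AD + DC_\reals + V = L(\power(\reals))}$ prove the equivalence of (1) and (2) in Theorem \ref{main}? By Theorem \ref{independence}, it would suffice to show that $\OD_T$ $E$-classes have $\infty$-Borel codes in $\HOD_T$.
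\end{question}

\begin{question}
Assume $\mathsf{ZF + AD^+}$, and let $E$ be Suslin and co-Suslin. If $\reals/E$ colors $\CT$, must one of $\omega_1$ and $\CT$ inject into $\reals/E$?
\end{question}

\end{document}
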